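\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=27mm,right=27mm,top=20mm,bottom=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{Cospectral mates for the Hermitian\\ generalized quadrangle $H(4,q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cospectral mates are known for the collinearity graphs of all finite classical polar spaces of rank at least 3. In rank 2, the question has remained open for the Hermitian generalized quadrangles $H(4,q^2)$. We show that the collinearity graph of $H(4,q^2)$ is never determined by its spectrum. A switching operation turns each spread of the elliptic quadric $Q^-(5,q)$ into a strongly regular graph with the same parameters. This gives at least $2^{q^2-O(q)}$ non-isomorphic graphs that do not come from a generalized quadrangle. We also prove a converse: the graphs that share the spectrum and a second subconstituent with $H(4,q^2)$ correspond bijectively to the orbits of spreads under the semilinear unitary group.\\

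\noindent\textbf{Keywords:} cospectral graphs, switching, strongly regular graph, generalized quadrangle, spread\\
\noindent\textbf{MSC:} 05C50, 05E30, 51E12
\end{abstract}

\section{Introduction}

How much of a graph can be recovered from its eigenvalues is a basic question of algebraic graph theory, see \cite{which}. For a strongly regular graph, the spectrum carries the same information as the parameters, so the question becomes one of uniqueness. The collinearity graphs of the finite classical polar spaces are a natural test case, as they form one of the main families of rank 3 graphs \cite{BvM}.

Most progress on these graphs has come from \emph{switching}, a technique that goes back to Godsil and McKay \cite{GM}. Polar spaces over $\F_2$ were treated by Abiad and Haemers \cite{AHsymp}, Barwick, Jackson and Penttila \cite{BJP}, and Hui and Rodrigues \cite{HR}. Ihringer \cite{Ihringer} constructed cospectral mates for all finite classical polar spaces of rank at least 3, see also Ihringer and Munemasa \cite{IM}.

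Polar spaces of rank 2 are generalized quadrangles, and here the answer depends on the order $(s,t)$. Van Dam and Guo \cite{vDG} constructed non-geometric strongly regular graphs for the orders $(q,q)$, $q\geq3$, and $(q^2,q)$. They keep the second subconstituent of a regular point and attach the first subconstituent to it in a different way. This requires $t\leq s$. In the opposite direction, Cameron, Goethals and Seidel \cite{CGS} proved that for the order $(q,q^2)$, every graph with the right spectrum comes from a generalized quadrangle. The remaining polar space is $H(4,q^2)$, of order $(q^2,q^3)$. It has no regular points, and it is not covered by \cite{CGS} either. To our knowledge, no cospectral mate of its collinearity graph was known for any $q$.

We construct such mates for every prime power $q$. As in \cite{vDG}, we leave a second subconstituent unchanged. Instead of a regular point, we use the fact that the $q^3+1$ lines through a point of $H(4,q^2)$ can be identified with a spread of $Q^-(5,q)$, and we show that this spread can be exchanged for any other spread. We then decide when two of the resulting graphs are isomorphic, and we prove that there is no other way to extend the second subconstituent to a graph with the same spectrum. Together with the earlier work, this determines which classical polar spaces have a collinearity graph that is determined by its spectrum, up to the geometric question of when $Q^-(5,q)$ is the only generalized quadrangle of its order.

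Section~\ref{sec:prelim} introduces the two geometries and the coordinates that we use. In Section~\ref{sec:switching}, we describe the switching operation. We apply it to $H(4,q^2)$ in Section~\ref{sec:mates}, where we also solve the isomorphism problem and count the graphs obtained. Section~\ref{sec:classification} contains the converse, and Section~\ref{sec:concluding} gives a summary and some open questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. Two graphs are \emph{cospectral} if their adjacency matrices have the same eigenvalues with the same multiplicities, and they are \emph{cospectral mates} if in addition they are not isomorphic. A graph without cospectral mates is \emph{determined by its spectrum}. We write $\one$ for the all-ones vector, and we call an orthogonal matrix $R$ \emph{regular} if $R\one=\one$. The \emph{second subconstituent} of a graph at a vertex $v$ is the subgraph induced on the vertices that are distinct from $v$ and not adjacent to it. A graph that is cospectral with a strongly regular graph is strongly regular with the same parameters.

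A \emph{generalized quadrangle} of order $(s,t)$ is a partial linear space with $s+1$ points on each line and $t+1$ lines through each point, in which a point not on a line is collinear with exactly one point of that line \cite{PT}. Its collinearity graph is strongly regular with parameters $((s+1)(st+1),s(t+1),s-1,t+1)$, and its maximal cliques are the lines. A graph with these parameters is called \emph{geometric} if it arises in this way.

Throughout, $q=p^e$ with $p$ prime, $F=\F_{q^2}$, and $\bar x=x^q$ for $x\in F$.

\subsection{The elliptic quadric}

Let $V=F^3$, with Hermitian form $h(u,w)=u_1\bar w_1+u_2\bar w_2+u_3\bar w_3$. Unless stated otherwise, we regard $V$ as a 6-dimensional space over $\F_q$. Then $Q(u)=h(u,u)$ is a non-degenerate quadratic form of elliptic type, with bilinear form
\[
\beta(u,w)=Q(u+w)-Q(u)-Q(w)=h(u,w)+h(w,u).
\]
The symbol $\perp$ always refers to $\beta$. A vector $u$ is \emph{singular} if $Q(u)=0$, and a subspace is \emph{totally singular} if all its vectors are singular. The totally singular subspaces of dimension 1 and 2 are the \emph{points} and \emph{lines} of the quadric $Q^-(5,q)$. There are $(q+1)(q^3+1)$ points and $(q^2+1)(q^3+1)$ lines, and each point lies on $q^2+1$ lines, see \cite{BvM,PT}. There are no totally singular subspaces of dimension 3. Hence, for every line $T$,
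\begin{equation}\label{eq:maximal}
\text{the singular vectors of $T^\perp$ are the vectors of $T$.}
\end{equation}

A \emph{partial spread} is a set of lines that pairwise intersect trivially. It is a \emph{spread} if it covers all singular vectors, in which case it has $q^3+1$ lines. An example is the \emph{Hermitian spread}
\[
\cH=\{Fw: w\neq0,\ Q(w)=0\}.
\]

Fix a non-trivial additive character $\psi$ of $\F_q$. The characters of $V$ are the functions $\chi_w(u)=\psi(\beta(w,u))$, $w\in V$. For a subspace $U$ and $x\in V$, we have
\begin{equation}\label{eq:charsum}
\sum_{u\in x+U}\chi_w(u)=\begin{cases}|U|\,\chi_w(x)&\text{if }w\in U^\perp,\\0&\text{otherwise.}\end{cases}
\end{equation}
The characters $\chi_w$ with $w\in U$ form a basis for the functions that are constant on the cosets of $U^\perp$.

\subsection{The Hermitian quadrangle}\label{sec:hermitian}

The points and lines of $H(4,q^2)$ are the totally isotropic $F$-subspaces of dimension 1 and 2 of $F\times V\times F$, with respect to the Hermitian form
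\[
\big((x,u,y),(x',u',y')\big)\mapsto x\bar y'+y\bar x'+h(u,u').
\]
They form a generalized quadrangle of order $(q^2,q^3)$, so the collinearity graph has parameters
\begin{equation}\label{eq:parameters}
\big((q^2+1)(q^5+1),\ q^2(q^3+1),\ q^2-1,\ q^3+1\big).
\end{equation}
Its automorphism group is $\mathrm{P\Gamma U}(5,q)$. In other words, every automorphism is induced by a semilinear map that preserves the form up to a scalar and a field automorphism, see \cite{VM}.

Let $\infty=\langle(0,0,1)\rangle$. The points that are not collinear with $\infty$ have the form $\langle(1,u,y)\rangle$, and we identify them with the elements of
\[
\Omega=\{(u,y)\in V\times F: y+\bar y+Q(u)=0\}.
\]
Each $u\in V$ occurs in exactly $q$ elements of $\Omega$. The second subconstituent at $\infty$ is the graph $\Delta$ on $\Omega$ in which distinct vertices $(u,y)$ and $(u',y')$ are adjacent if $y+\bar y'+h(u,u')=0$.

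The neighbours of $\infty$ are the points $\langle(0,w,z)\rangle$ with $w\neq0$ singular and $z\in F$. Two of them are collinear if and only if they have the same line $Fw\in\cH$. Moreover, $\langle(0,w,z)\rangle$ is collinear with $(u,y)\in\Omega$ if and only if $h(u,w)=-\bar z$. The solutions $u$ of this equation form a coset of $(Fw)^\perp$. We can therefore identify the neighbours of $\infty$ with the cosets of the subspaces $T^\perp$, $T\in\cH$.

\section{Spread switching}\label{sec:switching}

For a partial spread $\cS$, let $C_\cS$ be the set of all cosets of the subspaces $T^\perp$, $T\in\cS$. We call two cosets \emph{parallel} if they belong to the same line $T$. Each parallel class has $q^2$ elements. We prove the next result in the usual way, by conjugating the adjacency matrix with a regular orthogonal matrix, compare \cite{AHlevel,GM}.

\begin{theorem}[Spread switching]\label{thm:switching}
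Let $\cS$ and $\cS'$ be partial spreads that cover the same vectors. Let $\Gamma$ be a graph with vertex partition $\{C_\cS,D\}$ such that:
\begin{enumerate}[(i)]
\item Two distinct vertices of $C_\cS$ are adjacent if and only if they are parallel.
\item For every $v\in D$, the set of neighbours of $v$ in $C_\cS$ is
\begin{enumerate}[(a)]
\item empty, or
\item equal to $C_\cS$, or
\item the set of cosets in $C_\cS$ that contain a certain vector $u_v\in V$.
\end{enumerate}
\end{enumerate}
Replace $C_\cS$ by $C_{\cS'}$, and define the adjacencies of the new vertices by the same rules, with the same vectors $u_v$. The resulting graph is cospectral with $\Gamma$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of non-zero vectors covered by $\cS$. For $T\in\cS$, let $\one_T\in\mathbb{C}^{C_\cS}$ be the characteristic vector of its parallel class. Every $w\in Z$ lies in a unique $T\in\cS$, and $\chi_w$ has a constant value $\chi_w(Y)$ on each coset $Y$ of $T^\perp$. Define $\varphi_w\in\mathbb{C}^{C_\cS}$ by
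\[
\varphi_w(Y)=\begin{cases}\chi_w(Y)&\text{if $Y$ is a coset of $T^\perp$,}\\0&\text{otherwise.}\end{cases}
\]
On the parallel class of $T$, the vectors $\one_T$ and $\varphi_w$, $w\in T\setminus\{0\}$, are the characters of $V/T^\perp$. So the vectors $\one_T$, $T\in\cS$, and $\varphi_w$, $w\in Z$, form an orthogonal basis of $\mathbb{C}^{C_\cS}$, and they all have norm $q$.

Let $B$ be the adjacency matrix of the subgraph induced on $C_\cS$, and let $M_\cS$ be the incidence matrix with rows indexed by $C_\cS$ and columns indexed by $V$. Then
\begin{equation}\label{eq:action}
B\one_T=(q^2-1)\one_T,\qquad B\varphi_w=-\varphi_w,\qquad M_\cS^\top\one_T=\one,\qquad M_\cS^\top\varphi_w=\chi_w.
\end{equation}
Define $B'$, $M_{\cS'}$, $\one'_{T'}$ and $\varphi'_w$ in the same way for $\cS'$.

Both partial spreads have $|Z|/(q^2-1)$ lines, so we can choose a bijection $\rho:\cS'\to\cS$. Let $R:\mathbb{C}^{C_{\cS'}}\to\mathbb{C}^{C_\cS}$ be the linear map with
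\[
R\one'_{T'}=\one_{\rho(T')}\quad(T'\in\cS')\qquad\text{and}\qquad R\varphi'_w=\varphi_w\quad(w\in Z).
\]
This map is unitary. It is real, since $\overline{\varphi_w}=\varphi_{-w}$ and $\overline{\varphi'_w}=\varphi'_{-w}$. It also satisfies $R\one=\one$. Thus $R$ is a regular orthogonal matrix. By \eqref{eq:action}, we have $BR=RB'$ and $M_\cS^\top R=M_{\cS'}^\top$, that is,
\[
R^\top BR=B'\qquad\text{and}\qquad R^\top M_\cS=M_{\cS'}.
\]

Write the adjacency matrix of $\Gamma$ in block form with respect to $\{C_\cS,D\}$. Then
\[
\begin{bmatrix}R&O\\O&I\end{bmatrix}^\top
\begin{bmatrix}B&N\\N^\top&A_D\end{bmatrix}
\begin{bmatrix}R&O\\O&I\end{bmatrix}
=\begin{bmatrix}B'&R^\top N\\N^\top R&A_D\end{bmatrix}.
\]
By (ii), each column of $N$ is $0$, $\one$ or a column of $M_\cS$. The matrix $R^\top$ maps these to $0$, $\one$ and the corresponding column of $M_{\cS'}$, respectively. So the right-hand side is the adjacency matrix of the new graph.
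\end{proof}

\begin{example}\label{ex:regulus}
Let $W$ be a 2-dimensional $F$-subspace of $V$ on which $h$ is non-degenerate. The restriction of $Q$ to $W$ defines a hyperbolic quadric $Q^+(3,q)$, whose lines fall into two \emph{reguli} of $q+1$ lines each. One regulus consists of the lines of $\cH$ in $W$, and the opposite one contains no line of $\cH$. They cover the same vectors, so Theorem~\ref{thm:switching} applies, with a switching set of size $q^2(q+1)$.
\end{example}

\section{Cospectral mates of $H(4,q^2)$}\label{sec:mates}

\begin{definition}\label{def:graph}
For a spread $\cS$ of $Q^-(5,q)$, let $\Gamma_\cS$ be the graph on $\{\infty\}\cup C_\cS\cup\Omega$ with the following edges:
\begin{enumerate}[(i)]
\item The neighbours of $\infty$ are the vertices of $C_\cS$.
\item Two distinct cosets are adjacent if they are parallel.
\item A coset $Y$ is adjacent to $(u,y)\in\Omega$ if $u\in Y$.
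\item The subgraph induced on $\Omega$ is $\Delta$.
\end{enumerate}
\end{definition}

By Section~\ref{sec:hermitian}, $\Gamma_\cH$ is the collinearity graph of $H(4,q^2)$.

\subsection{Maximal cliques}

A line of $H(4,q^2)$ that does not contain $\infty$ consists of one neighbour $\langle(0,w,z)\rangle$ of $\infty$ and a subset $\{(u+cw,y+cz):c\in F\}$ of $\Omega$. We call this subset an \emph{affine line} with \emph{direction} $Fw\in\cH$. Its projection to $V$ is injective, with image $u+Fw$. The affine lines are the maximal cliques of $\Delta$. Every vertex of $\Omega$ lies on exactly one affine line in each direction, so there are $q^5$ affine lines in each direction.

\begin{lemma}\label{lem:cliques}
Let $\cS$ be a spread.
\begin{enumerate}[(i)]
\item The maximal cliques of size $q^2$ in $\Gamma_\cS$ are the affine lines with direction in $\cH\setminus\cS$.
\item The graph $\Gamma_\cS$ has exactly $q^3+1+q^5|\cS\cap\cH|$ cliques of size $q^2+1$.
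\end{enumerate}
\end{lemma}

\begin{proof}
The maximal cliques that avoid $\Omega$ consist of $\infty$ and a parallel class. There are $q^3+1$ of them, and they have size $q^2+1$.

A clique that meets $\Omega$ does not contain $\infty$. It contains at most one coset, since adjacent cosets are disjoint. Its vertices in $\Omega$ lie on an affine line $\ell$, say with direction $L\in\cH$. Let $T\in\cS$. If $T\neq L$, then $L\cap T^\perp=L\cap T$ has at most $q$ elements by \eqref{eq:maximal}. Hence a coset of $T^\perp$ has at most $q$ neighbours on $\ell$, and together with them it forms a clique of size at most $q+1<q^2$. If $T=L$, then one coset of $T^\perp$ is adjacent to all vertices of $\ell$, and the other cosets are adjacent to none.

So $\ell$ is a maximal clique if $L\notin\cS$, it lies in a unique clique of size $q^2+1$ if $L\in\cS$, and all other maximal cliques that meet $\Omega$ have fewer than $q^2$ vertices.
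\end{proof}

\begin{theorem}\label{thm:main}
For every spread $\cS$ of $Q^-(5,q)$, the graph $\Gamma_\cS$ is strongly regular with parameters \eqref{eq:parameters}. It is geometric if and only if $\cS=\cH$. In particular, for every prime power $q$, the collinearity graph of $H(4,q^2)$ is not determined by its spectrum.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:switching} to $\Gamma_\cH$, with the spreads $\cH$ and $\cS$ and with $D=\{\infty\}\cup\Omega$. The vertex $\infty$ is of type (b), and each $(u,y)\in\Omega$ is of type (c) with vector $u$. The resulting graph is $\Gamma_\cS$, which is therefore strongly regular with parameters \eqref{eq:parameters}.

In a geometric graph with these parameters, all maximal cliques have size $q^2+1$. By Lemma~\ref{lem:cliques}(i), this fails for $\Gamma_\cS$ if $\cS\neq\cH$. A spread $\cS\neq\cH$ is obtained from $\cH$ by replacing one regulus as in Example~\ref{ex:regulus}.
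\end{proof}

\begin{remark}
The same construction with $V=F^2$ applies to $H(3,q^2)$. The quadric is then $Q^+(3,q)$, whose only spreads are its two reguli. They correspond to the two types of cliques that Van Dam and Guo interchange in \cite[Section~3.4]{vDG}, so in that case one recovers their cospectral mate.
\end{remark}

We can now go through the list of all classical polar spaces.

\begin{corollary}\label{cor:polar}
The collinearity graph of a finite classical polar space of rank at least 2 is determined by its spectrum if and only if the polar space is one of the following:
\begin{enumerate}[(i)]
\item $Q^+(3,q)$ with $q\neq3$,
\item $W(3,2)\cong Q(4,2)$,
\item $Q^-(5,q)$, where $q$ is such that there is only one generalized quadrangle of order $(q,q^2)$ up to isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
In rank at least 3, there is always a cospectral mate \cite{Ihringer}. The polar spaces of rank 2 are $Q^+(3,q)$, $W(3,q)$, $Q(4,q)$, $Q^-(5,q)$, $H(3,q^2)$ and $H(4,q^2)$.

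The first gives the $(q+1)\times(q+1)$ lattice graph, which is determined by its parameters if and only if $q+1\neq4$ \cite{Shrikhande}. The next two have order $(q,q)$. For $q=2$, there is a unique graph with the corresponding parameters $(15,6,1,3)$, see \cite{BvM}, and for $q\geq3$ there are at least $q$ non-isomorphic ones \cite{vDG}. Every graph with the parameters of $Q^-(5,q)$ is geometric \cite{CGS}, and a generalized quadrangle is determined by its collinearity graph, which gives (iii). Finally, $H(3,q^2)$ has a cospectral mate by \cite[Proposition~3.8]{vDG}, and $H(4,q^2)$ has one by Theorem~\ref{thm:main}.
\end{proof}

The condition in (iii) holds for $q=2$ and $q=3$, and it fails for infinitely many $q$, see \cite{PT}.

\subsection{Isomorphisms}

Let $G$ be the group of $F$-semilinear bijections $g$ of $V$ such that $h(gu,gw)=c\,h(u,w)^\sigma$ for all $u,w\in V$, where $c\in\F_q^*$ is a constant and $\sigma$ is the field automorphism of $g$. This group permutes the spreads of $Q^-(5,q)$ and fixes $\cH$.

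\begin{lemma}\label{lem:aut}
For every automorphism $\alpha$ of $\Delta$, there are $g\in G$ and $u_0\in V$ such that the first coordinate of $\alpha(u,y)$ is $gu+u_0$ for all $(u,y)\in\Omega$.
\end{lemma}

\begin{proof}
We first extend $\alpha$ to $\Gamma_\cH$. Consider two distinct affine lines and the lines of $H(4,q^2)$ that contain them. If the latter meet in a neighbour of $\infty$, then the affine lines are disjoint and there are no edges between them. If they meet in $\Omega$, then the affine lines are not disjoint. If they do not meet, then collinearity is a bijection between their $q^2+1$ points, so there are at least $q^2-1$ edges between the affine lines.

Hence $\alpha$ preserves the relation of passing through the same neighbour of $\infty$. It therefore induces a permutation of $C_\cH$ that respects the adjacencies with $\Omega$. Two distinct vertices of $C_\cH$ are adjacent if and only if they have no common neighbour in $\Omega$. So $\alpha$ extends to an automorphism of $\Gamma_\cH$ that fixes $\infty$.

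This automorphism is induced by a semilinear map of $F\times V\times F$ that preserves the form up to a scalar and a field automorphism $\sigma$. The map fixes $\langle(0,0,1)\rangle$ and the hyperplane $x=0$ orthogonal to it. After multiplication by a scalar, it has the form
\[
(x,u,y)\mapsto(x^\sigma,\ gu+x^\sigma u_0,\ *),
\]
where $g$ is a semilinear bijection of $V$. Evaluating the form on vectors $(0,u,0)$ gives $h(gu,gw)=c\,h(u,w)^\sigma$ for a constant $c\neq0$. Taking $u=w$ non-singular shows that $c\in\F_q$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\cS$ and $\cS'$ be spreads. Then $\Gamma_\cS\cong\Gamma_{\cS'}$ if and only if $\cS'=g\cS$ for some $g\in G$.
\end{theorem}

\begin{proof}
Let $g\in G$, with $c$ and $\sigma$ as above. Then $(u,y)\mapsto(gu,cy^\sigma)$ is an automorphism of $\Delta$, and $g(T^\perp)=(gT)^\perp$ for every line $T$. Together with $Y\mapsto gY$ and $\infty\mapsto\infty$, this gives an isomorphism from $\Gamma_\cS$ to $\Gamma_{g\cS}$.

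Conversely, let $\alpha:\Gamma_\cS\to\Gamma_{\cS'}$ be an isomorphism. If one of the spreads is $\cH$, then so is the other, by Theorem~\ref{thm:main}. Otherwise, Lemma~\ref{lem:cliques}(i) shows that in both graphs, $\Omega$ is the union of the maximal cliques of size $q^2$. So $\alpha$ restricts to an automorphism of $\Delta$. Take $g$ and $u_0$ as in Lemma~\ref{lem:aut}. A coset is determined by its neighbours in $\Omega$, so $\alpha(Y)=gY+u_0$ for all $Y\in C_\cS$. It follows that $\cS'=g\cS$.
\end{proof}

\subsection{The number of mates}

To obtain many spreads, we replace several reguli at once. Dually, this is the derivation of ovoids of $H(3,q^2)$ due to Thas and Payne \cite{TP}.

\begin{corollary}\label{cor:count}
The number of pairwise non-isomorphic non-geometric strongly regular graphs with parameters \eqref{eq:parameters} is at least
\[
\max\left\{q^2-q+1,\ \frac{2^{q^2-q+1}-1}{4eq^9}\right\}.
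\]
\end{corollary}

\begin{proof}
Let $W_0=\{u\in V:u_3=0\}$. It contains $q^2-q$ subspaces $Fa$ with $Q(a)\neq0$, and each of them gives a subspace $Fa+F(0,0,1)$. Together with $W_0$, these are $q^2-q+1$ non-degenerate 2-dimensional $F$-subspaces. Every non-zero singular vector $u$ lies in exactly one of them, because $Q(u_1,u_2,0)=-u_3\bar u_3$ is non-zero if and only if $u_3\neq0$. So $\cH$ is a disjoint union of $q^2-q+1$ reguli as in Example~\ref{ex:regulus}.

Replacing any $j\geq1$ of these reguli by their opposites gives a spread $\cS\neq\cH$ with $|\cS\cap\cH|=q^3+1-j(q+1)$. By Lemma~\ref{lem:cliques}(ii), different values of $j$ give non-isomorphic graphs. This proves the first bound.

In total, we get $2^{q^2-q+1}-1$ spreads. We have $|G|=2e(q-1)|\mathrm{GU}(3,q)|$, and the scalars in $\F_q^*$ fix every spread. So each orbit has size at most
\[
2e\,|\mathrm{GU}(3,q)|=2eq^3(q+1)(q^2-1)(q^3+1)<4eq^9.
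\]
The second bound now follows from Theorem~\ref{thm:iso}.
\end{proof}

\begin{example}
For $q=2$, the Hermitian spread is a union of three reguli, and each gives a switching set of 12 vertices. Switching with respect to $0$, $1$, $2$ or $3$ of these sets gives strongly regular graphs with parameters $(165,36,3,9)$ that have $297$, $201$, $105$ and $9$ cliques of size 5, respectively.
\end{example}

\section{Classification of the mates with the classical second subconstituent}\label{sec:classification}

In this section, we show that every extension of $\Delta$ to a graph with parameters \eqref{eq:parameters} comes from a spread. The main step is to determine the possible neighbourhoods in $\Omega$ of the added vertices. Let $\cW$ be the space of functions on $V$ spanned by the characters $\chi_w$ with $Q(w)=0$. Since $\cH$ is a spread, $\cW$ is the row space of $M_\cH$.

\begin{lemma}\label{lem:boolean}
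Let $Y\subseteq V$ be a set of size $q^4$ whose characteristic function lies in $\cW$. Then $Y$ is a coset of $T^\perp$ for some line $T$ of $Q^-(5,q)$.
\end{lemma}

\begin{proof}
Let $f=\sum_w\hat f(w)\chi_w$ be the characteristic function of $Y$, and write $\E$ for the average over $V$. Then $\hat f(0)=\E f=q^{-2}$, and $\hat f(w)=0$ unless $w$ is singular. In the sums below, $P$ runs over the points and $T$ over the lines of $Q^-(5,q)$. For $x\in Y$, put
\[
T_x=\{d\in V: Q(d)=0,\ x+d\in Y\}.
\]
Our aim is to show that $T_x$ is a line.

\medskip\noindent\emph{Step 1: the size of $T_x$.}
The lines of $\cH$ cover each non-zero singular vector once and the zero vector $q^3+1$ times. By \eqref{eq:maximal} and \eqref{eq:charsum}, the sum of $\chi_w(d)$ over all singular $d$ therefore equals $q^2-q^3$ if $w\neq0$ is singular, and $q^5+q^2-q^3$ if $w=0$. Hence
\[
\sum_{Q(d)=0}f(x+d)=(q^2-q^3)f(x)+q^5\hat f(0),
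\]
which gives $|T_x|=q^2$ for every $x\in Y$.

Call $(d,d')\in V\times V$ a \emph{singular pair} if $d$ and $d'$ span a totally singular subspace, and define
\[
\Theta=q^{-6}\sum_{x\in V}\ \sum_{(d,d')\text{ singular pair}}f(x)f(x+d)f(x+d').
\]
A non-zero term has $x\in Y$ and $d,d'\in T_x$. So
\begin{equation}\label{eq:upper}
\Theta\leq q^{-6}\cdot q^4\cdot q^4=q^2,
\end{equation}
with equality if and only if, for every $x\in Y$, any two vectors of $T_x$ form a singular pair.

\medskip\noindent\emph{Step 2: a formula for $\Theta$.}
Write $[\,\cdot\,]$ for the indicator of a statement. Then
\begin{equation}\label{eq:sieve}
[(d,d')\text{ is a singular pair}]=\sum_T[d,d'\in T]-q^2\sum_P[d,d'\in P]+q^6[d=d'=0].
\end{equation}
Indeed, the right-hand side is $1$ if $d$ and $d'$ span a line. It is $(q^2+1)-q^2=1$ if they span a point, and it is $(q^2+1)(q^3+1)-q^2(q+1)(q^3+1)+q^6=1$ if both are zero. In all other cases, it is $0$.

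For a subspace $U$, let $f_U=\sum_{w\in U}\hat f(w)\chi_w$. By \eqref{eq:charsum}, $f_U(x)$ is the average of $f$ over $x+U^\perp$. Put
\begin{equation}\label{eq:m}
m(U)=\E f_U^3=\sum_{w,w'\in U}\hat f(w)\hat f(w')\hat f(-w-w'),
\end{equation}
and let $a=\sum_Tm(T)$ and $b=\sum_Pm(P)$. A term of \eqref{eq:m} vanishes unless $w$, $w'$ and $w+w'$ are all singular, that is, unless $(w,w')$ is a singular pair. We use this in three ways. First, $m(V)=\E f^3=q^{-2}$ and $q^6\hat f(0)^3=1$, so \eqref{eq:sieve} gives
\begin{equation}\label{eq:ab}
q^{-2}=a-q^2b+1.
\end{equation}
Second, $m(T^\perp)=m(T)$ by \eqref{eq:maximal}. Third, a singular pair in $P^\perp$ lies in exactly one line through $P$, unless it lies in $P$, in which case it lies in all $q^2+1$ of them. So $m(P^\perp)=\sum_{T\supset P}m(T)-q^2m(P)$, and hence
\[
\sum_Pm(P^\perp)=(q+1)a-q^2b.
\]

For every subspace $U$, the function $f_{U^\perp}$ is the average of $f$ over the cosets of $U$. Thus
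\[
q^{-6}\sum_{x\in V}\sum_{d,d'\in U}f(x)f(x+d)f(x+d')=|U|^2\,\E\big(f\cdot f_{U^\perp}^2\big)=|U|^2m(U^\perp).
\]
We now substitute \eqref{eq:sieve} in the definition of $\Theta$, and then eliminate $a$ using \eqref{eq:ab}:
\begin{equation}\label{eq:theta}
\Theta=q^4a-q^4\big((q+1)a-q^2b\big)+q^4=q^5+q^4-q^3-q^6(q-1)b.
\end{equation}

\medskip\noindent\emph{Step 3: a bound for $b$.}
For a point $P$, let $\pi_1,\dots,\pi_q$ be the fractions of $Y$ that lie in the $q$ cosets of $P^\perp$, and let $s_k(P)=\sum_i\pi_i^k$. Then $s_1(P)=1$, and $f_P$ takes the value $\pi_i/q$ on the $i$-th coset. So $\E f_P^2=q^{-3}s_2(P)$ and $m(P)=q^{-4}s_3(P)$. Every non-zero singular vector lies in exactly one point, so Parseval's identity gives $\sum_P(\E f_P^2-q^{-4})=q^{-2}-q^{-4}$. Equivalently,
\[
\sum_P\Big(s_2(P)-\frac1q\Big)=q-\frac1q.
\]
On the other hand, $\pi_i+\pi_j\leq1$ for $i\neq j$, and therefore
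\[
0\leq\sum_{i<j}(\pi_i-\pi_j)^2(1-\pi_i-\pi_j)=(q+1)s_2(P)-1-qs_3(P).
\]
In other words, $qs_3(P)\leq(q+1)\big(s_2(P)-\frac1q\big)+\frac1q$. Summing over the $(q+1)(q^3+1)$ points gives
\[
q^5b\leq(q+1)\Big(q-\frac1q\Big)+\frac{(q+1)(q^3+1)}{q}=q(q+1)^2.
\]

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:theta} and Step 3,
\[
\Theta\geq q^5+q^4-q^3-q^2(q-1)(q+1)^2=q^2.
\]
So equality holds in \eqref{eq:upper}. For every $x\in Y$, the $q^2$ vectors of $T_x$ thus span a totally singular subspace. Such a subspace has at most $q^2$ vectors, so $T_x$ is a line.

Fix $x\in Y$ and put $T=T_x$. For $d\in T$, we have $x+d+T\subseteq Y$, so $T_{x+d}=T$. Now let $x'\in Y\setminus(x+T)$. Then $x'-(x+d)\notin T_{x+d}$ for every $d\in T$, so this vector is not singular:
\[
Q(x'-x)-\beta(x'-x,d)=Q(x'-x-d)\neq0\qquad\text{for all }d\in T.
\]
The linear form $d\mapsto\beta(x'-x,d)$ on $T$ is therefore not surjective, so it is zero, and $x'\in x+T^\perp$. Since $T\subseteq T^\perp$, we get $Y\subseteq x+T^\perp$. Both sets have size $q^4$, so they are equal.
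\end{proof}

\begin{theorem}\label{thm:classification}
Let $\Gamma$ be a graph that is cospectral with the collinearity graph of $H(4,q^2)$, and suppose that its second subconstituent at some vertex $v$ is isomorphic to $\Delta$. Then $\Gamma\cong\Gamma_\cS$ for a spread $\cS$ of $Q^-(5,q)$. The isomorphism classes of such graphs $\Gamma$ correspond bijectively to the $G$-orbits of spreads.
\end{theorem}

\begin{proof}
The graph $\Gamma$ is strongly regular with parameters \eqref{eq:parameters}. Identify its second subconstituent at $v$ with $\Delta$. Let $C$ be the set of neighbours of $v$, and let $N$ be the $C\times\Omega$ block of the adjacency matrix. The entries of $N^\top N$ count common neighbours in $C$ of vertices of $\Omega$. They are determined by the parameters and by $\Delta$, so $N^\top N$ is the same matrix as for $\Gamma_\cH$.

The row space of $N$ equals that of $N^\top N$. It therefore consists of the functions $(u,y)\mapsto f(u)$ with $f\in\cW$. Each $z\in C$ has $q^2(q^3+1)-1-(q^2-1)=q^5$ neighbours in $\Omega$. By Lemma~\ref{lem:boolean}, there are a line $L_z$ of the quadric and a coset $Y_z$ of $L_z^\perp$ such that $z$ is adjacent to $(u,y)$ if and only if $u\in Y_z$.

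Let $M$ be the $C\times V$ incidence matrix of the sets $Y_z$. Then $M^\top M=M_\cH^\top M_\cH$. For a singular vector $w\neq0$, equation~\eqref{eq:charsum} gives
\[
(M^\top M\chi_w)(u)=q^4\chi_w(u)\cdot\big|\{z\in C: w\in L_z,\ u\in Y_z\}\big|.
\]
For $M_\cH$, the last factor is 1. Hence, for every singular $w\neq0$,
\begin{equation}\label{eq:partition}
\text{each $u\in V$ lies in $Y_z$ for exactly one $z\in C$ with $w\in L_z$.}
\end{equation}

Fix $z\in C$, $x\in Y_z$ and $u\notin Y_z$. Since $L_z$ has dimension 2, it contains a vector $w\neq0$ with $\beta(w,u-x)=0$. By \eqref{eq:partition}, there is a vertex $z'$ with $w\in L_{z'}$ and $u\in Y_{z'}$, and $Y_{z'}$ is disjoint from $Y_z$. If $L_{z'}\neq L_z$, then
\[
L_z^\perp+L_{z'}^\perp=(L_z\cap L_{z'})^\perp=w^\perp
\]
contains $u-x$, so that $Y_z$ and $Y_{z'}$ meet, a contradiction. So $L_{z'}=L_z$. As $u$ was arbitrary, every coset of $L_z^\perp$ occurs among the sets $Y_{z'}$. By \eqref{eq:partition}, each of these cosets occurs only once, and every non-zero singular vector lies in exactly one line of $\cS=\{L_z:z\in C\}$. Thus $\cS$ is a spread, and $z\mapsto Y_z$ identifies $C$ with $C_\cS$.

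It remains to find the edges inside $C$. Two non-parallel cosets in $C_\cS$ meet in $q^2$ vectors, so they have $q^3$ common neighbours in $\Omega$. Adjacent vertices have only $q^2-1$ common neighbours, so non-parallel cosets are not adjacent. Every vertex of $C$ has $q^2-1$ neighbours in $C$, and these must be the other cosets in its parallel class. Therefore $\Gamma\cong\Gamma_\cS$. The last claim follows from Theorems~\ref{thm:main} and~\ref{thm:iso}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We showed that the collinearity graph of $H(4,q^2)$ has non-geometric cospectral mates for every prime power $q$ (Theorem~\ref{thm:main}), and that their number grows at least exponentially in $q^2$ (Corollary~\ref{cor:count}). We classified those that keep the classical second subconstituent (Theorem~\ref{thm:classification}). It follows that, among the orders of classical polar spaces of rank 2 with $s,t\geq2$, the spectrum forces a graph to be geometric only for $(2,2)$ and $(q,q^2)$.

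Our results do not cover the point-line dual of $H(4,q^2)$, which has order $(q^3,q^2)$ and is not a classical polar space. We do not know whether its collinearity graph is determined by its spectrum, even for the smallest parameter set $(297,40,7,5)$. It would also be interesting to find graphs with parameters \eqref{eq:parameters} in which no second subconstituent is isomorphic to $\Delta$, for instance by applying Theorem~\ref{thm:switching} at more than one vertex.

\end{document}
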